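\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\om}{\overline{m}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

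\title{Positivity of cocharacter multiplicities for simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a finite-dimensional complex simple Lie algebra of rank at least $2$. For all but finitely many partitions $\lambda$, we decide whether the irreducible character $\chi^\lambda$ occurs in the cocharacter sequence of $\fg$. We also compute its multiplicity: asymptotically when the second row of $\lambda$ is long, and exactly when $\lambda$ has enough boxes below a certain row. Such information was previously available for $\mathfrak{sl}_2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\fg$ be a complex Lie algebra. The multilinear Lie polynomials of degree $n$, taken modulo those which vanish identically on $\fg$, form a module for the symmetric group $S_n$. Its character
\[ \chi_n(\fg)=\sum_{\lambda\vdash n} m_\lambda\,\chi^\lambda \]
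is the $n$th \emph{cocharacter} of $\fg$, and its dimension $c_n(\fg)$ is the $n$th \emph{codimension}. Describing the cocharacters of simple algebras is one of the basic problems in the theory of polynomial identities; see \cite{GZ,Ra}.

To our knowledge, the only finite-dimensional simple Lie algebra for which this has been done is $\mathfrak{sl}_2$. Here Drensky \cite{D1,D2} showed for $n\ge2$ that $m_\lambda=1$ if $\lambda$ has two or three parts and at least one of $\lambda_1-\lambda_2$ and $\lambda_2-\lambda_3$ is odd, and that $m_\lambda=0$ otherwise. For an arbitrary simple $\fg$ of dimension $N$, Giambruno, Regev and Zaicev \cite{GRZ} used alternating polynomials of Razmyslov to find constituents whose shapes are close to rectangles with $N$ rows, and deduced that $c_n(\fg)^{1/n}\to N$.

More is known for the associative algebra $M_k$ of $k\times k$ matrices. The cocharacter of $M_2$ was computed in \cite{D2,F1}, and the vanishing of multiplicities for $M_3$ was studied by Benanti \cite{Ben}. For all $k$, Formanek \cite{F1,F2} proved that the multiplicities agree with those of the trace ring whenever $\lambda_{k^2}\ge 2$. The latter are accessible through invariant theory, as in \cite{DGV}.

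The aim of this article is to describe the set
\[ \Omega(\fg):=\{\lambda\mid m_\lambda>0\} \]
for every simple $\fg$ of rank at least $2$. Apart from $(1)$, a partition in $\Omega(\fg)$ has between $2$ and $N$ parts. There is also a less obvious restriction. Lie polynomials commute with automorphisms, so
\[ m_\lambda\le \om_\lambda:=\dim\Hom_{\Aut(\fg)}(S_\lambda\fg,\fg), \]
where $S_\lambda$ is the Schur functor.

Our first main result, \textbf{Theorem~\ref{thm:a}}, says that once $\lambda_1-\lambda_N$ is large, every partition with between $2$ and $N$ parts lies in $\Omega(\fg)$, except for two explicit families cut out by a parity condition. The other two concern the values of $m_\lambda$. In \textbf{Theorem~\ref{thm:b}} we prove that $m_\lambda=\om_\lambda$ if $\lambda$ has enough boxes below row $r$, where $r$ is the largest dimension of a proper reductive subalgebra of $\fg$. In \textbf{Theorem~\ref{thm:c}} we prove that
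\[ m_\lambda=\big(1+O(1/\lambda_2)\big)\,\om_\lambda \]
uniformly in $\lambda$. Together these decide membership of $\Omega(\fg)$ for all but finitely many partitions (Corollary~\ref{cor:main}). The proof of Theorem~\ref{thm:b} also applies to $M_k$. At the cost of a larger constant, it replaces row $k^2$ in Formanek's theorem by row $(k-1)^2+2$, which is best possible (Theorem~\ref{thm:matrix}).

\begin{remark}
The constants in our main theorems come from finite generation arguments, and we do not estimate them. In particular, we do not list the finitely many partitions left undecided for a given $\fg$.

The idea of comparing a generic algebra with its trace ring by means of a common ideal is due to Razmyslov and Formanek \cite{Ra,F1}. The relationship between traces and arbitrary invariants of a simple algebra was studied by Iltyakov \cite{I}, and the orbits of tuples in $\fg$ by Richardson \cite{Ri}. What we need in addition is control of the zero set of the common ideal, which yields highest weight vectors in it of every height from $2$ to $N-1$, and a separate construction for partitions with a long first row.\hfill$\lozenge$
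\end{remark}

In Section~\ref{sec:prelims} we fix notation, state the main results and prove a lemma on subspaces of compact Lie algebras. Partitions with a long first row are treated in Section~\ref{sec:row}. The common ideal is studied in Section~\ref{sec:conductor}, and the proofs are completed in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $\fg$ is a complex simple Lie algebra of dimension $N$ and rank $d\ge2$, with Killing form $\kappa$. Note that $N\ge 4d\ge8$. Let $G=\Aut(\fg)$, a reductive group which need not be connected, and let $b=(N+d)/2$ be the dimension of a Borel subalgebra. All constants depend only on $\fg$.

Let $l(\lambda)$ be the number of parts of $\lambda$, and let $\cP_N$ be the set of partitions with $l(\lambda)\le N$. Put $\omega_i=(1^i)$ and $a_i(\lambda)=\lambda_i-\lambda_{i+1}$, so that $\lambda=\sum_{i=1}^N a_i(\lambda)\omega_i$ for $\lambda\in\cP_N$.

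\subsection{Generic elements and covariants}\label{sec:generic}
We refer to \cite{PV} for the standard invariant theory used below. Let $R=\C[\fg^N]$, and let $x_1,\dotsc,x_N\colon\fg^N\to\fg$ be the projections. Define
\[ C=R^G,\qquad T=(R\otimes\fg)^G. \]
Thus $T$ is the Lie algebra of $G$-equivariant polynomial maps $\fg^N\to\fg$, and it is a finitely generated $C$-module. Let $L\subseteq T$ be the Lie subalgebra generated by the $x_j$. Since $G$ is reductive, an element of $C$ which vanishes on the zero set in $\fg^N$ of an ideal of $C$ has a power in that ideal.

The group $GL_N$ acts on $R$, $C$, $T$ and $L$ by linear substitutions of the $x_j$. Let $U$ be the subgroup generated by the substitutions $x_j\mapsto x_j+cx_i$ with $i<j$. For any of these modules $M$, let $M^U_\lambda$ be the space of $U$-invariants of \emph{weight} $\lambda$, that is, of degree $\lambda_j$ in $x_j$ for all $j$. By \cite{Ber,D1} and Cauchy's formula respectively,
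\[ m_\lambda=\dim L^U_\lambda\quad\text{and}\quad \om_\lambda=\dim T^U_\lambda\qquad(\lambda\in\cP_N). \]

The algebra $R^U$ is generated by the minors $\det(\eta_s(x_t))_{s,t\le i}$ with $\eta_s\in\fg^*$, which have weight $\omega_i$. It follows that $C^U$ is a finitely generated algebra and that $T^U$ is a finitely generated $C^U$-module. It also follows that the elements of $R^U_\lambda$ vanish on all tuples spanning a space of dimension less than $l(\lambda)$. The Gram determinant $\Gamma_i=\det(\kappa(x_s,x_t))_{s,t\le i}$ is a non-zero element of $C^U$ of weight $2\omega_i$.

If $F$ is a multilinear alternating function of $n$ vectors in an $n$-dimensional space $E$, then for all $A\in\End(E)$,
\begin{equation}\label{eq:absorb}
\sum_{j=1}^n F(y_1,\dotsc,Ay_j,\dotsc,y_n)=\tr(A)\,F(y_1,\dotsc,y_n).
\end{equation}
We will combine this with the following result.

\begin{theorem}[\cite{F2}]\label{thm:central}
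For every $k$ there is a multilinear associative polynomial, alternating in $k^2$ of its variables, whose values on $M_k(\C)$ are scalar and not all zero.
\end{theorem}

\subsection{The main results}\label{sec:main}

\begin{definition}
A partition $\lambda\in\cP_N$ is \emph{exceptional} if both of the following hold:
\begin{itemize}
\item[(i)] $\lambda_2=\lambda_N$ or $\lambda_1=\lambda_{N-1}$;
\item[(ii)] $\lambda_1-\lambda_N+b\lambda_2$ is even.
\end{itemize}
Two partitions $\lambda,\mu\in\cP_N$ are \emph{similar} if $a_i(\lambda)\equiv a_i(\mu)\pmod 2$ for all $i\le N$, and $a_i(\lambda)$ and $a_i(\mu)$ vanish for the same $i\le N-1$.
\end{definition}

Clearly a partition similar to an exceptional one is exceptional.

\begin{theorem}\label{thm:a}
There is a constant $n_0$ with the following property. If $2\le l(\lambda)\le N$ and $\lambda_1-\lambda_N\ge n_0$, then $\lambda\in\Omega(\fg)$ if and only if $\lambda$ is not exceptional.
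\end{theorem}

Let $r$ be the largest dimension of a proper subalgebra of $\fg$ which is either semisimple or a Levi subalgebra.

\begin{theorem}\label{thm:b}
There is a constant $s_0$ such that $m_\lambda=\om_\lambda$ whenever $\lambda_{r+1}+\lambda_{r+2}+\cdots\ge s_0$. If $r$ is attained by a subalgebra which is not simple, then there exist $\lambda$ with $\lambda_r$ arbitrarily large and $m_\lambda<\om_\lambda$.
\end{theorem}

\begin{theorem}\label{thm:c}
There is a constant $s_1$ such that for all $\lambda$ with $l(\lambda)\ge2$,
\[ \Big(1-\frac{s_1}{\lambda_2}\Big)\om_\lambda\le m_\lambda\le\om_\lambda. \]
\end{theorem}

\begin{corollary}\label{cor:main}
For all but finitely many $\lambda$ with $l(\lambda)\ge2$, we have $\lambda\in\Omega(\fg)$ if and only if the $G$-module $S_\lambda\fg$ contains $\fg$. Moreover, for some constant $a$,
\[ c_n(\fg)=\dim\big(\fg^{\otimes(n+1)}\big)^G+O(n^ar^n). \]
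\end{corollary}

\begin{remark}
\begin{itemize}
\item[(i)] The second assertion of Theorem~\ref{thm:b} applies, for example, to $\mathfrak{sl}_k$ with $k\ge5$, to $\mathfrak{sp}_{2k}$ and to $E_8$. In these cases $r$ is attained by $\mathfrak{gl}_{k-1}$, $\mathfrak{sp}_{2k-2}\oplus\mathfrak{sl}_2$ and $E_7\oplus\mathfrak{sl}_2$ respectively. We make no claim of optimality when $r$ is attained only by simple subalgebras.
\item[(ii)] One cannot replace $\lambda_2$ by $\lambda_1$ in Theorem~\ref{thm:c}. Indeed $m_{(n,1)}=1$, whereas for $n\ge3$ the covariants $(\ad x_1)^nx_2$ and $\Gamma_1(\ad x_1)^{n-2}x_2$ are linearly independent.\hfill$\lozenge$
\end{itemize}
\end{remark}

We record some properties of $\om_\lambda$, the last of which gives one direction of Theorem~\ref{thm:a}.

\begin{lemma}\label{lem:basic}
Let $\lambda\in\cP_N$.
\begin{itemize}
\item[(a)] For all $i\le N$ we have $\om_\lambda\le\om_{\lambda+2\omega_i}$, with equality if $i=N$.
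\item[(b)] Let $2s\ge\lambda_1$ and $\lambda^*=(2s-\lambda_N,\dotsc,2s-\lambda_1)$. Then $\om_{\lambda^*}=\om_\lambda$, and $\lambda^*$ is exceptional if and only if $\lambda$ is.
\item[(c)] If $\lambda$ is exceptional, then $\om_\lambda=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplication by $\Gamma_i$ gives the inequality in (a). As $G$ preserves $\kappa$, we have $\fg\cong\fg^*$ and $\det^2=1$ on $G$. This gives the equalities in (a) and (b). The last assertion of (b) follows from the definition, since (i) implies $\lambda_2=\lambda_{N-1}$.

For (c), we may assume by (b) that $\lambda=n\omega_1+p\omega_N$ with $n+bp$ even. An element of $T^U_\lambda$ has the form $\det(x_1,\dotsc,x_N)^pg(x_1)$, where $g\colon\fg\to\fg$ is homogeneous of degree $n$ and $g(\sigma x)=\det(\sigma)^p\sigma g(x)$ for $\sigma\in G$. Equivariance under a maximal torus shows that $g$ preserves the corresponding Cartan subalgebra $\ft$. The Chevalley involution acts as $-1$ on $\ft$ and has determinant $(-1)^b$. Hence $(-1)^ng(x)=-(-1)^{bp}g(x)$ for $x\in\ft$. So $g$ vanishes on $\ft$, and therefore on $\fg$.
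\end{proof}

\subsection{Subspaces of the compact form}
Let $\fk$ be a compact real form of $\fg$, with inner product $-\kappa$. The compact group $K=\Aut(\fk)$ is Zariski dense in $G$.

\begin{lemma}\label{lem:free}
For $2\le i\le N-2$, some $i$-dimensional subspace of $\fk$ has trivial stabiliser in $K$.
\end{lemma}

\begin{proof}
A non-trivial stabiliser contains an element of prime order, and $K$ has countably many conjugacy classes of such elements. So it suffices to show, for each $g$ of prime order, that the subspaces fixed by some conjugate of $g$ form a null set in the Grassmannian.

Let $f=\dim\fk^g$, so that the class of $g$ has dimension $N-f$. Let $W$ be fixed by $g$. The codimension at $W$ of the fixed locus of $g$ is the rank $\delta$ of $g-1$ on $\Hom(W,W^\perp)$. This is the number of pairs consisting of an eigenvalue of $g$ on $W$ and a different eigenvalue on $W^\perp$, counted with multiplicity. We must show that $\delta>N-f$.

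If $g$ is an involution then $f\ge(N-d)/2\ge 3N/8$, so $f\ge3$ and $2f>N-f$. If $g$ has odd order then $f\ge2$, because $g$ either fixes a Cartan subalgebra or is an outer automorphism in type $D_4$, whose fixed subalgebra has rank $2$.

Suppose that $g$ is scalar on one of $W$ and $W^\perp$. If the scalar is $1$ then $\delta\ge2(N-f)$, and if it is $-1$ then $\delta\ge2f$. Both bounds suffice.

Otherwise, choose two distinct eigenvalues on $W$, taking them to be complex conjugates if $g$ has odd order. Each of the $N-i$ eigenvalues on $W^\perp$ differs from at least one of them. Each of the other $i-2$ eigenvalues on $W$ differs from at least one eigenvalue on $W^\perp$. Thus $\delta\ge N-2$, which suffices for involutions. If $g$ has odd order, then an eigenvalue $1$, whether on $W$ or on $W^\perp$, contributes at least two pairs to this count. Hence $\delta\ge N-1>N-f$.
\end{proof}

\section{Partitions with a long first row}\label{sec:row}

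In this section we construct highest weight vectors directly, using the variable $x_1$ to project onto root spaces.

Fix a Cartan subalgebra $\ft$, root vectors $e_\alpha$, and $h\in\ft$ such that the values $\alpha(h)$ of the roots are distinct and non-zero. List the positive roots as $\beta_1,\dotsc,\beta_q$, so that $N=2q+d$. We do this in such a way that $\beta_1,\dotsc,\beta_d$ are the simple roots and each $\beta_j$ with $j\ge2$ is non-orthogonal to an earlier one. Let $\xi_\alpha\in\fg^*$ be the coefficient of $e_\alpha$ in the root space decomposition. For $j\le d$, let $\zeta_j\in\fg^*$ equal $\beta_j$ on $\ft$ and vanish on the root spaces. The $\xi_\alpha$ and $\zeta_j$ form a basis $\cB$ of $\fg^*$.

\begin{definition}
A multiset $\{\eta_1,\dotsc,\eta_n\}$ of elements of $\cB$ is \emph{realised}, with \emph{value} $v\in\fg\setminus\{0\}$, if there is a Lie polynomial $f(x;y_1,\dotsc,y_n)$, multilinear in the $y_j$ and of degree at most $2qn$ in $x$, such that
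\[ f(h;y_1,\dotsc,y_n)=\eta_1(y_1)\cdots\eta_n(y_n)\,v\qquad\text{for all }y_1,\dotsc,y_n\in\fg. \]
\end{definition}

\begin{lemma}\label{lem:realise}
\begin{itemize}
\item[(a)] The sets $\{\xi_{\beta_1}\}$, $\{\xi_{\beta_1},\xi_{\beta_2}\}$ and $\{\xi_{\beta_1},\xi_{-\beta_1}\}$ are realised, the first two with a root vector as value.
\item[(b)] Suppose a realised multiset contains $\xi_\alpha$. It remains realised, with the same value, after adjoining the pair $\xi_\beta,\xi_{-\beta}$ for a root $\beta$ not orthogonal to $\alpha$. If $\alpha=\beta_j$ with $j\le d$, the same is true after adjoining $\zeta_j$.
\end{itemize}
\end{lemma}

\begin{proof}
By interpolation there are polynomials $\pi_\alpha$ and $\pi_0$ in $\ad x$, of degree at most $2q$, which for $x=h$ are the projections onto $\C e_\alpha$ and $\ft$. For (a), take $\pi_{\beta_1}y_1$, $[\pi_{\beta_1}y_1,\pi_{\beta_2}y_2]$ and $[\pi_{\beta_1}y_1,\pi_{-\beta_1}y_2]$.

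For (b), let $y$ be the variable corresponding to $\xi_\alpha$. Replace it by a suitable multiple of $[[\pi_\beta y',\pi_{-\beta}y''],y]$, or by $[\pi_0y',y]$, respectively. The claim follows since $\xi_\alpha([t,y])=\alpha(t)\xi_\alpha(y)$ for $t\in\ft$.
\end{proof}

\begin{proposition}\label{prop:row}
Let $\nu$ be a partition with $1\le l(\nu)\le N-1$, and let $n\ge2N|\nu|$. If $(n,\nu):=(n,\nu_1,\nu_2,\dotsc)$ is not exceptional, then it lies in $\Omega(\fg)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We choose a filling of the diagram of $(\nu_1,\nu)$. Let $\cB'=\cB\setminus\{\zeta_1\}$. For $1\le j\le N-2$ define a $j$-element subset $\cB_j\subseteq\cB'$ as follows. Put $\cB_1=\{\xi_{\beta_1}\}$ and $\cB_2=\{\xi_{\beta_1},\xi_{\beta_2}\}$. For $j\ge3$, since $d\ge2$ we may write $j=2s+u-2$ with $2\le s\le q$ and $1\le u\le\min(s,d)$, and we put
\[ \cB_j=\{\xi_{\beta_1}\}\cup\{\xi_{\pm\beta_2},\dotsc,\xi_{\pm\beta_s}\}\cup\{\zeta_2,\dotsc,\zeta_u\}. \]
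Write $|\nu|=p(N-1)+j$ with $0\le j\le N-2$, and define a multiset $\cM$ of size $|\nu|$:
\begin{itemize}
\item[(1)] if $j\ge1$, take $\cB_j$ together with $p$ copies of $\cB'$;
\item[(2)] if $j=0$ and $\nu\ne(p^{N-1})$, take $p$ copies of $\cB'$ and replace one $\zeta_2$ by $\xi_{\beta_1}$;
\item[(3)] if $\nu=(p^{N-1})$, take $p$ copies of $\cB'$.
\end{itemize}
The multiplicities in $\cM$ form the partition $((p+1)^j,p^{N-1-j})$, $(p+1,p^{N-3},p-1)$ or $(p^{N-1})$ respectively. In each case $\nu$ dominates this partition, so the diagram of $\nu$ can be filled by $\cM$ with distinct entries in each column. Add a top row of $\nu_1$ boxes filled with $\zeta_1$.

The multiset of all entries is realised. To see this, start from the appropriate set in Lemma~\ref{lem:realise}(a), adjoin the pairs $\xi_{\pm\beta_i}$ in increasing order of $i$, and then adjoin the $\zeta_i$. In cases (1) and (2) the value $v$ is a root vector.

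\emph{Step 2.} Take a realising polynomial $f$, with one variable $y$ for each box. Alternate it over the variables in each column, and then substitute $x_i$ for all variables in row $i$. Call the result $F(x;x_1,\dotsc,x_N)$. Then $F(h;x_1,\dotsc,x_N)$ is $v$ times a product of minors, one for each column. Each minor remains non-zero on setting $x_1=h$, because the entries of its column are linearly independent and $\zeta_1(h)\ne0$.

Let $F_t$ be the part of $F$ of degree $t$ in $x$, evaluated at $x=x_1$. Then $F_t\in L^U$ has weight $(\nu_1+t,\nu)$, and it vanishes unless
\[ \nu_1+t\le\nu_1+2q(|\nu|+\nu_1)\le2N|\nu|. \]
At some tuple with $x_1=h$, the sum of the $F_t$ is a non-zero multiple of $v$.

\emph{Step 3.} In cases (1) and (2), some $F_t$ therefore takes a value outside $\ft$ at a tuple with $x_1=h$. Hence $(\ad x_1)^sF_t\ne0$ for all $s\ge0$, and so $(n,\nu)\in\Omega(\fg)$ for all $n\ge2N|\nu|$.

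In case (3), choose $t$ with $F_t\ne0$. Before the substitution our polynomial is alternating in the $N$ variables of the first column. Applying \eqref{eq:absorb} repeatedly with $A=(\ad x)^2$ shows that $\Gamma_1^sF_t\in L$ for all $s\ge0$. So $(n,\nu)\in\Omega(\fg)$ for all $n\ge2N|\nu|$ of one parity. By Lemma~\ref{lem:basic}(c), this is the parity for which $(n,\nu)$ is not exceptional.
\end{proof}

\section{The conductor}\label{sec:conductor}

Let $\fc=\{c\in C\mid cT\subseteq L\}$. This is a $GL_N$-stable ideal of $C$.

\begin{proposition}\label{prop:conductor}
If $p\in\fg^N$ generates $\fg$, then $c(p)\ne0$ for some $c\in\fc$.
\end{proposition}

\begin{proof}
Let $\cA$ be the unital associative algebra generated by the $\ad x_j$, so that $\cA L\subseteq L$. Let $C_0\subseteq C$ be the graded subalgebra generated by the traces of elements of $\cA$. It contains $\kappa(u,u')$ for all $u,u'\in L$.

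\emph{Step 1. The $C_0$-module $T$ is finitely generated.} Suppose all homogeneous elements of $C_0$ of positive degree vanish at some tuple. The subalgebra generated by that tuple then consists of $\ad$-nilpotent elements, so it lies in the nilradical of a Borel subalgebra. Hence the orbit closure of the tuple contains $0$. It follows that these elements of $C_0$ generate an ideal of finite codimension in $C$. By induction on degree, $C$ is a finitely generated $C_0$-module, and thus so is $T$.

\emph{Step 2. There is $\Delta\in C_0$ with $\Delta(p)\ne0$ and $\Delta^sT\subseteq C_0L$ for some $s$.} Choose $u_1,\dotsc,u_N\in L$ whose values at $p$ form a basis of $\fg$, and let $\Delta=\det(\kappa(u_i,u_j))$. By Cramer's rule, every element of $T$ is a linear combination of the $u_i$ with coefficients in $C[\Delta^{-1}]$. For elements of $L$, the coefficients lie in $C_0[\Delta^{-1}]$. This applies in particular to the $x_j$ and to the $[u_i,u_j]$.

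We claim that $C\subseteq C_0[\Delta^{-1}]$. Consider the affine variety of Lie brackets on $\C^N$ with non-degenerate Killing form. All derivations of a semisimple Lie algebra are inner, so all $GL_N$-orbits on this variety have dimension $N^2-N$. They are therefore closed. Let $Y$ be the variety of ordered bases $(y_1,\dotsc,y_N)$ of $\fg$. Taking structure constants identifies $Y/G$ with one of these orbits. Hence $\C[Y]^G$ is generated by the structure constants and $\det(\kappa(y_i,y_j))^{-1}$.

For $c\in C$, the function
\[ c\Big(\sum_i t_{1i}y_i,\dotsc,\sum_i t_{Ni}y_i\Big) \]
is a polynomial in the $t_{ji}$ with coefficients in $\C[Y]^G$. Setting $y_i=u_i$, and taking for $t_{ji}$ the coefficients of $x_j$, proves the claim. Thus $T\subseteq C_0[\Delta^{-1}]L$, and Step 1 provides a common denominator $\Delta^s$.

\emph{Step 3. There is $z\in C$ with $z(p)\ne0$ and $zC_0L\subseteq L$.} Let $Z\subseteq\cA$ be spanned by the values on $\cA$ of the polynomial in Theorem~\ref{thm:central} with $k=N$. Its elements are scalar-valued and equivariant, so we may regard $Z$ as a subspace of $C$. Left multiplication by $a\in\cA$ has trace $N\tr(a)$ on $\End(\fg)$, so \eqref{eq:absorb} gives $C_0Z\subseteq Z$. Hence $ZC_0L\subseteq L$. By Burnside's theorem the values of $\cA$ at $p$ fill $\End(\fg)$, so some $z\in Z$ has $z(p)\ne0$.

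Now $c=z\Delta^s$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:rectangles}
Let $2\le i\le N-1$. There exist an even integer $e>0$ and non-zero $c,c'\in C^U_{e\omega_i}$ such that $c\in\fc$ and $c,c'$ are coprime in $R$.
\end{lemma}

\begin{proof}
Let $H=SL_i\times G$ act on $\fg^i$. Every homogeneous $H$-invariant polynomial lies in $C^U$ and has weight a multiple of $\omega_i$. By taking powers, it suffices to find two coprime non-constant homogeneous $H$-invariants $c$ and $c'$ with $c\in\fc$.

Let $\fc_i=\fc\cap\C[\fg^i]$, a $GL_i$-stable ideal of $\C[\fg^i]^G$. Since $\fc$ is multigraded, setting $x_{i+1}=\dots=x_N=0$ maps $\fc$ into $\fc_i$. So by Proposition~\ref{prop:conductor} the zero set $Z$ of $\fc_i$ in $\fg^i$ contains no generating tuple.

Generating pairs exist \cite{Ku} and form a Zariski open subset of $\fg^2$, so some lie in $\fk^2$. Hence there is an orthonormal generating tuple $p\in\fk^i$. Equip $\fg^i$ with the Hermitian form determined by $\fk$. Then $p$ is orthogonal to $\fg\cdot p$ because $\kappa$ is invariant, and to $\mathfrak{sl}_i\cdot p$ because $p$ is orthonormal. By the Kempf--Ness theorem \cite{KN}, a vector orthogonal to the tangent space of its orbit has a closed orbit. So $Hp$ is closed, and it is disjoint from $Z$ since it consists of generating tuples. Some $H$-invariant therefore vanishes on $Z$ but not at $p$, and a power of it lies in $\fc_i$. Let $c$ be $\Gamma_i$ times a non-zero homogeneous component of that power.

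The group $K$ is not transitive on the $i$-dimensional subspaces of $\fk$. Indeed, $i(N-i)>N$ if $i\le N-2$, while its orbits on hyperplanes have dimension at most $N-d<N-1$. Invariant polynomials separate the $K$-orbits in $\bigwedge^i\fk$, so there are two non-proportional homogeneous $H$-invariants of the same degree. Their greatest common divisor transforms under $H$ by a character of finite order. Dividing by it and taking powers, we obtain coprime non-constant homogeneous invariants $u,u'$ of the same degree. Each irreducible factor of $c$ divides $u+tu'$ for at most one $t\in\C$, so we may take $c'=u+tu'$ for a suitable $t$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Exact multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Let $p\in\fg^N$ be a tuple which does not generate $\fg$. It lies in a maximal subalgebra, and by Morozov's theorem such a subalgebra is semisimple or parabolic (see \cite[Ch.~VIII, \S10]{Bou}). In the parabolic case, the closure of $Gp$ contains the projection of $p$ to a Levi factor. In either case the closure of $Gp$ contains a tuple spanning a space of dimension at most $r$. So if $g\in C^U_\mu$ with $l(\mu)>r$, then $g(p)=0$. By Proposition~\ref{prop:conductor}, every such $g$ has a power in $\fc$.

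Fix finite sets of weight vectors generating the algebra $C^U$ and the module $T^U$. Then $T^U_\lambda$ is spanned by products of algebra generators with one module generator. The number of boxes below row $r$ is additive in the weight. If it is large enough for $\lambda$, then each such product contains a high power of some algebra generator whose weight has more than $r$ parts. Hence $T^U_\lambda\subseteq\fc T\subseteq L$, and $m_\lambda=\om_\lambda$.

Now suppose $r$ is attained by $\fh=\fh_1\oplus\fh_2$, where $\fh_1$ and $\fh_2$ are non-zero ideals. Let $\lambda=2s\omega_r+\omega_1$ with $s\ge1$. An element of $L^U_\lambda$ vanishes on $\fh_1^N$ and on $\fh_2^N$ by dimension. Being a Lie polynomial, it then vanishes on $\fh^N$. But $\kappa$ is non-degenerate on $\fh$, so $\Gamma_r^sx_1\in T^U_\lambda$ does not vanish on $\fh^N$. Thus $m_\lambda<\om_\lambda$.
\end{proof}

\begin{theorem}\label{thm:matrix}
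Let $k\ge2$ and $r_k=(k-1)^2+1$. If $\lambda$ has sufficiently many boxes below row $r_k$, then the multiplicity of $\chi^\lambda$ in the cocharacter of the associative algebra $M_k(\C)$ is $\dim\Hom_{GL_k}(S_\lambda M_k,M_k)$. This fails if $r_k$ is replaced by $r_k-1$.
\end{theorem}

\begin{proof}
Define $C$, $T$, $L$ and $\fc$ as before, with $N=k^2$, $G=PGL_k$, and $L$ the unital algebra of generic matrices. By \cite{P}, the algebra $C$ is generated by traces and $T=CL$. So Step 3 in the proof of Proposition~\ref{prop:conductor}, with $L$ in place of $\cA$, shows that no generating tuple is a common zero of $\fc$. Any other tuple has a proper invariant subspace, so its orbit closure meets $(M_j\oplus M_{k-j})^N$ for some $0<j<k$, and $j^2+(k-j)^2\le r_k$. The preceding proof now applies, with $\fh=M_{k-1}\oplus\C$ and the trace form in place of $\kappa$.
\end{proof}

\subsection{Positivity and asymptotics}

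We first settle the positivity question for $\om_\lambda$.

\begin{proposition}\label{prop:cov}
There is a constant $n_1$ such that $\om_\lambda>0$ for every non-exceptional $\lambda\in\cP_N$ with $a_i(\lambda)\ge n_1$ for some $i\le N-1$.
\end{proposition}

\begin{proof}
Fix $i$. By Lemma~\ref{lem:basic}(a), we may replace $\lambda$ by a similar partition with the same $a_i$, with $a_j\le2$ for all $j\ne i$, and with $a_N\ge1$. So it suffices to treat the non-exceptional partitions $\mu+a\omega_i$, for one fixed $\mu$ with $l(\mu)=N$ and all large $a$. For $i=1$ this is Proposition~\ref{prop:row}. The case $i=N-1$ follows from the case $i=1$ by Lemma~\ref{lem:basic}(b).

Let $2\le i\le N-2$. Choose an orthonormal basis $p=(p_1,\dotsc,p_N)$ of $\fk$ whose first $i$ vectors span a subspace as in Lemma~\ref{lem:free}, and put $w=p_1\wedge\dots\wedge p_i$. Then $K\times\{\pm1\}$ acts freely on the orbit of $w$.

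Let $E=R^U_\mu\otimes\fg$, a finite-dimensional $G$-module of maps $\fg^N\to\fg$. Fix a parity, and consider the $K$-equivariant polynomial maps $\phi\colon\bigwedge^i\fk\to E$ of that parity. Any element of $E$ is the value at $w$ of a continuous equivariant map of that parity on the orbit. By polynomial approximation and averaging, the values $\phi(w)$ form a dense linear subspace of $E$, and so they fill $E$. In particular we may choose $\phi$ with $\phi(w)(p)\ne0$.

Since $w$ is a unit vector, multiplying the homogeneous components of $\phi$ by powers of the squared norm makes $\phi$ homogeneous of any sufficiently large degree $a$ of the given parity, without changing $\phi(w)$. Its extension to $\bigwedge^i\fg$ is $G$-equivariant. Hence
\[ (x_1,\dotsc,x_N)\longmapsto\phi(x_1\wedge\dots\wedge x_i)(x_1,\dotsc,x_N) \]
is a non-zero element of $T^U$ of weight $\mu+a\omega_i$.
\end{proof}

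\begin{lemma}\label{lem:doubling}
For each integer $k\ge1$ there is a constant $D_k$ such that $\om_{k\lambda}\le D_k\om_\lambda$ for every non-exceptional $\lambda\in\cP_N$ with $a_i(\lambda)\ge2n_1$ for some $i\le N-1$.
\end{lemma}

\begin{proof}
Let $g_1,\dotsc,g_s$ be non-constant weight vectors generating $C^U$, and let $f_1,\dotsc,f_t$ be weight vectors generating $T^U$. Fix a monomial order. The standard monomials $g^\alpha$ form a basis of $C^U$, and every divisor of a standard monomial is standard. The space $T^U_{k\lambda}$ is spanned by the products $g^\alpha f_j$ of weight $k\lambda$ with $g^\alpha$ standard.

For such a product write $\alpha=4k\beta+\rho$, where the entries of $\rho$ lie in $\{0,\dotsc,4k-1\}$. Then $g^\beta$ is standard. Its weight $\mu$ is determined by $\lambda$, $j$ and $\rho$, and satisfies $a_u(\mu)\le a_u(\lambda)/4$ for all $u$. Therefore
\[ \om_{k\lambda}\le t(4k)^s\max_\mu\dim C^U_\mu, \]
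where $\mu$ runs over the partitions satisfying these inequalities.

For any such $\mu$, the partition $\lambda-2\mu$ is similar to $\lambda$ and has $a_i(\lambda-2\mu)\ge n_1$. By Proposition~\ref{prop:cov} there is a non-zero $f\in T^U_{\lambda-2\mu}$. If $0\ne g\in C^U_\mu$, then multiplication by $gf$ embeds $C^U_\mu$ in $T^U_\lambda$. So $\dim C^U_\mu\le\om_\lambda$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
We may assume that $\lambda\in\cP_N$ is not exceptional, since otherwise $\om_\lambda=0$. By enlarging $s_1$, we may also assume that $\lambda_2\ge N\max(s_0,2n_1)$. Choose $i\ge2$ such that $a:=a_i(\lambda)\ge\lambda_2/N$. If $i=N$, then $m_\lambda=\om_\lambda$ by Theorem~\ref{thm:b}.

Let $i\le N-1$, and take $e$, $c$ and $c'$ from Lemma~\ref{lem:rectangles}. Let $Q(\mu)$ be the dimension of the weight $\mu$ part of $T^U/cT^U$. Since $cT^U\subseteq L^U$, we have $\om_\lambda-m_\lambda\le Q(\lambda)$. Since $c$ and $c'$ are coprime, multiplication by $c'$ is injective on $T^U/cT^U$, so $Q(\mu)\le Q(\mu+e\omega_i)$ for all $\mu$. Hence
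\[ a\,Q(\lambda)\le\sum_{j=1}^aQ(\lambda+je\omega_i)=\om_{\lambda+ae\omega_i}-\om_\lambda\le\om_{(e+1)\lambda}\le D_{e+1}\om_\lambda. \]
The last two inequalities follow from Lemma~\ref{lem:basic}(a), as $e$ is even, and from Lemma~\ref{lem:doubling}. We conclude that $\om_\lambda-m_\lambda\le ND_{e+1}\om_\lambda/\lambda_2$, and there are only finitely many choices of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
Exceptional partitions lie outside $\Omega(\fg)$ by Lemma~\ref{lem:basic}(c). Let $n_0=\max(Nn_1,2N^2s_1)$, and let $\lambda$ be non-exceptional with $2\le l(\lambda)\le N$ and $\lambda_1-\lambda_N\ge n_0$. Then $\om_\lambda>0$ by Proposition~\ref{prop:cov}. If $\lambda_2>s_1$, then $m_\lambda>0$ by Theorem~\ref{thm:c}. Otherwise $\lambda=(\lambda_1,\nu)$ with $1\le|\nu|\le Ns_1$, and Proposition~\ref{prop:row} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
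All but finitely many $\lambda\in\cP_N$ satisfy $\lambda_1-\lambda_N\ge n_0$ or $\lambda_N\ge s_0$. So the first assertion follows from Theorems~\ref{thm:a} and~\ref{thm:b} and Lemma~\ref{lem:basic}(c).

By Schur--Weyl duality, $\sum_{\lambda\vdash n}\om_\lambda\chi^\lambda(1)=\dim(\fg^{\otimes(n+1)})^G$. By Theorem~\ref{thm:b}, the difference between this sum and $c_n(\fg)$ involves only partitions with fewer than $s_0$ boxes below row $r$. For these, $\chi^\lambda(1)\le n^{s_0}r^n$. Finally, both $\om_\lambda$ and the number of partitions of $n$ in $\cP_N$ are bounded by polynomials in $n$.
\end{proof}

\end{document}
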